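# A Short Proof of High-Accuracy Fourier Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourier interpolation asks us to reconstruct a signal with $k$ unknown frequencies in $[-F,F]$ from noisy samples in $[0,T]$, with no lower bound on the frequency gap. Gao, Song, Sun, Weinstein and Zhang gave a polynomial-time algorithm with approximation ratio $3+\sqrt2+\varepsilon$. We give a short, self-contained proof of their theorem.

- **Frequency estimation without filters.** One linear-algebra test on a matrix of samples replaces their filter functions, hashing and frequency clusters.
- **A better ratio.** The same argument gives ratio $\sqrt2+\varepsilon$ at every noise level.

## 1 Introduction

Sparse Fourier transforms recover a signal with few frequencies from far fewer samples than its bandwidth would suggest. In the continuous version of the problem, the signal is

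$$x^*(t)=\sum_{j=1}^k v_je^{2\pi\mathbf i f_jt},\qquad f_j\in[-F,F].$$

We may evaluate $x(t)=x^*(t)+g(t)$ at any $t\in[0,T]$, where the noise $g$ is a fixed but arbitrary function. Error is measured by $\|z\|_T^2:=\frac1T\int_0^T|z(t)|^2\,\mathrm dt$.

Well-separated frequencies can be recovered individually [PS15], but frequencies closer than $1/T$ in general cannot [Moi15]. Chen, Kane, Price and Song [CKPS16] showed that the signal itself can still be learned. Their algorithm outputs $y$ with

$$\|y-x^*\|_T\le C\|g\|_T+\delta\|x^*\|_T$$

for a large constant $C$. Gao, Song, Sun, Weinstein and Zhang [GSS+22] reduced the constant to $3+\sqrt2+\varepsilon$; see also [CLSY25].

Other work has improved the dependence on $k$ [SSWZ23, CCSW26a, Zha26], using the filter framework of [CKPS16]. Most recently, [CCSW26b] reached nearly linear time by combining a Haar–Fourier basis with a discrete sparse Fourier transform. That result has an unspecified constant $C$ and treats $\delta$ as fixed, so it does not give the theorem of [GSS+22].

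The proof in [GSS+22] has two stages. *Frequency Estimation* produces a list of approximate frequencies, and *Signal Estimation* fits a signal with frequencies near that list. Nearly all of the difficulty lies in building the list and accounting for the frequencies it misses. We show that both tasks become easy once we change which frequencies the list is required to cover.

### 1.1 Our Results

**Theorem 1.1** (High-accuracy Fourier interpolation, informal version of Theorem 5.3). *For $\varepsilon,\delta\in(0,1)$, an algorithm with $\mathrm{poly}(k,\varepsilon^{-1},\log(1/\delta))\log(FT)$ samples and $\mathrm{poly}(k,\varepsilon^{-1},\log(1/\delta))\log^2(FT)$ time outputs a $\mathrm{poly}(k,\varepsilon^{-1},\log(1/\delta))$-Fourier-sparse signal $y$ such that, with probability at least $1-2^{-k}$,*

$$\|y-x^*\|_T\le(\sqrt2+\varepsilon)\|g\|_T+\delta\|x^*\|_T.$$

This implies the interpolation theorem of [GSS+22], which is stated formally at the end of their Section 12. They obtain a ratio near $\sqrt2$ only on a proper subinterval of $[0,T]$. Their other results concern problems where candidate frequencies are supplied, and we do not treat those.

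**Remark 1.2.** The informal statement [GSS+22, Theorem 1.5] has $\log(FT)$ in the running time, whereas the formal one has $\log^2(FT)$. Appendix A uses a lookup table to meet the informal bound too. Appendix B lowers the ratio to $1+\varepsilon$. Theorem 1.1 needs neither appendix.

**Remark 1.3.** Our polynomials have large degree, and we do not compete with the later work on the dependence on $k$. Running times count operations on real numbers at unit cost, as in [GSS+22].

## 2 Technical Overview

### 2.1 The previous approach

The proof in [GSS+22] multiplies $x$ by a time-domain filter, hashes the spectrum into bins with a second filter, and runs the one-cluster location algorithm of [CKPS16] in each bin. Location succeeds only for clusters that are heavy in $x^*$, remain heavy in $x$, and have a high signal-to-noise ratio. Each condition discards part of the signal. The three losses are bounded with the help of a signal-noise cancellation inequality.

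### 2.2 Our approach

**Step 1: Essential frequencies.** Call a frequency $f$ *essential* if adding it to some set $S$ of fewer than $k$ frequencies noticeably improves the best fit to the observed signal $x$. Almost by definition, the other frequencies can be dropped at little cost (Lemma 5.1).

**Step 2: A subspace test.** Let $\phi$ be the tone at $f$, orthogonalized against the tones in $S$. Integration by parts shows that $\phi$ is $e^{\mathbf ift}$ times a slowly varying function. Hence $\langle x(\cdot+s),\phi\rangle\approx e^{\mathbf ifs}\langle x,\phi\rangle$ for small $s$. The tones in $S$ cancel exactly, however large they are, because their span is invariant under shifts.

Regression estimates this inner product by a fixed linear combination of samples $x(t_l+s)$. So the vector $(e^{\mathbf ifs_i})_i$ is close to the column space of the matrix $(x(t_l+s_i))_{i,l}$. We can check this without knowing $S$ or $\phi$. The column space has low dimension, so few frequencies pass the check, and a coarse-to-fine search finds them all.

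**Step 3: Regression on a lattice.** Cauchy's formula shows that lattice frequencies near the list represent the essential part of the signal to relative error $\delta$. We fit them by least squares.

### 2.3 Sources of the ideas

The test is a randomized form of MUSIC [Sch86]; see [HK15] for another subspace method with random samples. Using a good filter only in the analysis is reminiscent of [JN09]. The list search follows [GL89, AGS03], and its logarithmic arity comes from [HIKP12].

Lemma 3.1 is a weak form of a known inequality [Kós08, CKPS16, Erd16], proved by the usual Halász-type polynomial. Lemma 3.2 is a finite-interval analogue of the derivative formula for Müntz–Legendre polynomials [BEZ94]. Orthogonalized tones also appear in the frequency-shifting lemmas of [CKPS16, CCSW26a]. Lemma 3.3 is the standard analysis of least squares [CDL13, CP19], and Corollary 3.4 is the median trick of [NY83, HS16]. Our contribution is the notion of an essential frequency and the proof that the test detects every one.

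## Paper Organization

Section 3 proves the basic tools. Section 4 finds the essential frequencies, and Section 5 proves the main theorem. Only textbook facts, such as Hoeffding's inequality and Cauchy's formula, are used without proof.

**Notations.** We rescale time so that $T=1$ and use angular frequencies. Thus $e_f(t):=e^{\mathbf ift}$, and the frequencies of $x^*$ lie in $[-W,W]$, where $W:=2\pi FT$. We read $\log(FT)$ as $\log(2+FT)$.

For functions, $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\mathrm{dist}$ refer to $L^2[0,1]$, and we may assume $\|g\|<\infty$. For vectors and matrices, $\|\cdot\|$ is the Euclidean or operator norm.

For a finite set $S\subset\mathbb R$, let $V_S:=\mathrm{span}\{e_f:f\in S\}$, and let $P_S$ be the orthogonal projection onto $V_S$. For $f\notin S$, the *orthogonalized tone* is

$$\phi_{S,f}:=\frac{e_f-P_Se_f}{\|e_f-P_Se_f\|}.$$

We write $D:=-\mathbf i\,\mathrm d/\mathrm dt$, so that $De_f=fe_f$. Finally, $K=K(k):=16k^6$.

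## 3 Preliminaries

Section 3.1 bounds sparse signals pointwise. We apply this bound to orthogonalized tones in Section 3.2 and to regression in Section 3.3.

### 3.1 Energy bound

**Lemma 3.1** (Energy bound). *If $|S|\le k$ and $u\in V_S$, then $|u(t)|^2\le K\|u\|^2$ for all $t\in[0,1]$.*

*Proof.* Let $\lambda:=e^{-1/k}$ and $p(\omega):=(1-\omega)\sum_{j=0}^{k^2-1}(\lambda\omega)^j$. On the unit circle, $|1-\lambda\omega|^2=(1-\lambda)^2+\lambda|1-\omega|^2$. Hence $|p(\omega)|\le\lambda^{-1/2}(1+e^{-k})\le e^{1/k}$ there. For real $\tau$, write

$$\prod_{f\in S}p(e^{-\mathbf if\tau}\omega)=1+\sum_{j=1}^{k^3}c_j\omega^j.$$

By Parseval's identity, $\sum_j|c_j|^2\le e^2<8$. The product vanishes at $\omega=e^{\mathbf if\tau}$ for every $f\in S$, so $u(t)=-\sum_jc_ju(t+j\tau)$. By Cauchy–Schwarz,

$$|u(t)|^2\le8\sum_{j=1}^{k^3}|u(t+j\tau)|^2.$$

If $t\le1/2$, average over $\tau\in[0,1/(2k^3)]$. Each of the $k^3$ terms has average at most $2k^3\|u\|^2$. If $t>1/2$, use negative $\tau$ instead. ∎

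### 3.2 Orthogonalized tones

**Lemma 3.2** (Orthogonalized tones are nearly pure). *If $|S|<k$, $f\notin S$ and $\phi=\phi_{S,f}$, then $\|D\phi-f\phi\|\le2K$.*

*Proof.* The operator $D-f$ annihilates $e_f$ and preserves $V_S$. So $\psi:=D\phi-f\phi$ and $D\psi$ both lie in $V_S$. Then

$$\|\psi\|^2=\langle D\phi,\psi\rangle-\langle\phi,D\psi\rangle=-\mathbf i\,\big[\phi\overline\psi\big]_0^1\le2K\|\psi\|,$$

where the first step uses $\phi\perp V_S$, the second is integration by parts, and the third is Lemma 3.1. ∎

### 3.3 Linear regression

**Lemma 3.3** (Least squares on uniform samples). *Let $|S|\le k$, $\gamma\in(0,1)$ and $n\ge(2K/\gamma)^2$. Draw $t_1,\dots,t_n$ independently and uniformly from $[0,1]$. For a function $z$, let $\widetilde Pz$ minimize $\sum_l|u(t_l)-z(t_l)|^2$ over $u\in V_S$.*

*There is an event $\mathcal E$ of probability at least $1-\gamma^2$, not depending on $z$, on which $\widetilde Pz$ is unique and linear in $(z(t_l))_l$. Moreover, every square-integrable $z$ satisfies*

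$$\mathbb E\big[\mathbf 1_{\mathcal E}\|\widetilde Pz-P_Sz\|^2\big]\le\gamma^2\,\mathrm{dist}(z,V_S)^2.$$

*Proof.* Take an orthonormal basis $(u_j)$ of $V_S$ and let $\Phi(t):=(\overline{u_j(t)})_j$. Lemma 3.1 gives $\|\Phi(t)\|^2\le K$. The matrix $G:=\frac1n\sum_l\Phi(t_l)\Phi(t_l)^*$ has mean $I$, and $\mathbb E\|G-I\|_F^2\le K^2/n$. So the event $\mathcal E:=\{\|G-I\|\le1/2\}$ fails with probability at most $4K^2/n\le\gamma^2$.

On $\mathcal E$, the normal equations have a unique solution and $\|G^{-1}\|\le2$. With $r:=z-P_Sz$, the coordinates of $\widetilde Pz-P_Sz$ are $G^{-1}\cdot\frac1n\sum_l\Phi(t_l)r(t_l)$. The summands are independent, and they have mean zero because $r\perp V_S$. The expectation in the lemma is therefore at most $4K\|r\|^2/n\le\gamma^2\|r\|^2$. ∎

**Corollary 3.4** (Signal estimation). *Given $S$ with $|S|\le k$ and $\varepsilon,\rho\in(0,1)$, we can use $\mathrm{poly}(k,\varepsilon^{-1},\log(1/\rho))$ samples of $z$ and time to find $y\in V_S$ such that, with probability at least $1-\rho$,*

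$$\|y-P_Sz\|\le3\varepsilon\,\mathrm{dist}(z,V_S).$$

*Proof.* Call a fit *good* if it is within $\alpha:=\varepsilon\,\mathrm{dist}(z,V_S)$ of $P_Sz$. By Lemma 3.3 with $\gamma=\varepsilon/4$ and Markov's inequality, a fit is good with probability at least $7/8$. Compute an odd number $O(\log(2/\rho))$ of independent fits, so that a majority are good with probability at least $1-\rho$.

Output the fit whose median distance to all the fits is smallest. These distances are computable from the explicit Gram matrix of the tones. A good fit has median distance at most $2\alpha$. So the output is within $2\alpha$ of a majority of the fits, and one of those is good. ∎

## 4 Frequency Estimation

In this section $x$ is any square-integrable function on $[0,1]$. Section 4.1 analyzes the test, and Section 4.2 turns it into a search. Fix $k\ge1$ and $\eta\in(0,1)$, and set

$$n:=\lceil(100K/\eta)^2\rceil,\qquad B:=32n,\qquad m:=B^2,\qquad\Delta:=1000n.$$

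**Definition 4.1** (Essential frequency). A real number $f$ is *essential* if there is a set $S\not\ni f$ with $|S|<k$ and

$$|\langle x,\phi_{S,f}\rangle|>\eta\,\mathrm{dist}(x,V_S).$$

### 4.1 The subspace test

**Definition 4.2** (Trial and score). A *trial at resolution $w$* independently draws $t_1,\dots,t_n$ uniformly from $[0,1]$ and $s_1,\dots,s_m$ uniformly from $[0,2\pi/w]$. It forms the $m\times n$ matrix with entries $X_{il}:=x(t_l+s_i)$, entering $0$ when $t_l+s_i>1$.

Let $\Pi$ be the orthogonal projection onto the column space of $X$. For $\xi\in\mathbb R$, define the unit vector $a(\xi):=m^{-1/2}(e^{\mathbf i\xi s_i})_{i=1}^m$. The *score* of $\xi$ is

$$\sigma_w(\xi):=\mathbb E\|\Pi a(\xi)\|\in[0,1].$$

**Lemma 4.3** (Few frequencies score well). *Fewer than $B$ points $\xi\in w\mathbb Z$ have $\sigma_w(\xi)>1/4$.*

*Proof.* Take distinct $\xi_1,\dots,\xi_B\in w\mathbb Z$, and let $A$ have columns $a(\xi_j)$. The diagonal entries of $A^*A$ equal $1$. The other entries have mean $0$ and variance $1/m$. Hence $\mathbb E\|A^*A-I\|_F^2\le B^2/m=1$, which gives $\mathbb E\|A\|^2\le2$. Then

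$$\sum_{j=1}^B\sigma_w(\xi_j)^2\le\mathbb E\|\Pi A\|_F^2\le n\,\mathbb E\|A\|^2\le B/16,$$

where the first step is Jensen's inequality and the second uses $\mathrm{rank}\,\Pi\le n$. So the $B$ scores cannot all exceed $1/4$. ∎

**Lemma 4.4** (Essential frequencies score well). *If $f$ is essential, $w\ge\Delta$ and $|\xi-f|\le w/2$, then $\sigma_w(\xi)\ge1/2$.*

*Proof.* Take $S$ from Definition 4.1. Put $\phi:=\phi_{S,f}$, $b:=\langle x,\phi\rangle$, $\gamma:=\eta/50$ and $h:=2\pi/w\le1/(100n)$.

Let $u:=P_Sx$, viewed as a sum of tones on all of $\mathbb R$. Let $r:=x-u$ on $[0,1]$ and $r:=0$ elsewhere. Then $b=\langle r,\phi\rangle$ and $|b|>\eta\|r\|$. For $s\in[0,h]$, define

$$z_s(t):=u(t+s)+r(t+s).$$

This equals $x(t+s)$ for $t\in[0,1-h]$. Since $u(\cdot+s)\in V_S$, we have

$$\mathrm{dist}(z_s,V_S)\le\|r\|,\qquad\langle z_s,\phi\rangle=\int_s^1r(t)\overline{\phi(t-s)}\,\mathrm dt.$$

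**Part 1: A shift acts as a phase.** By Lemma 3.2, the derivative of $e_{-f}\phi$ has norm at most $2K$. So Cauchy–Schwarz gives $|\phi(t-s)-e^{-\mathbf ifs}\phi(t)|\le2K\sqrt s$ for $t\in[s,1]$. By Lemma 3.1, $\int_0^s|r\phi|\le\sqrt{Ks}\,\|r\|$. Together these give

$$|\langle z_s,\phi\rangle-be^{\mathbf ifs}|\le3K\sqrt h\,\|r\|\le\gamma\|r\|.\tag{1}$$

**Part 2: The vector $a(f)$ is near the column space.** Apply Lemma 3.3 to $S\cup\{f\}$, using the points $t_l$ of the trial. Let $\mathcal E'$ be the event that $\mathcal E$ holds and every $t_l$ is at most $1-h$. It fails with probability at most $\gamma^2+nh\le0.02$.

On $\mathcal E'$, there is a vector $c\in\mathbb C^n$ with $\langle\widetilde Pz,\phi\rangle=\sum_lc_lz(t_l)$ for all $z$. In particular, $(Xc)_i=\langle\widetilde Pz_{s_i},\phi\rangle$. Since $s_i$ is independent of the $t_l$, Lemma 3.3 and Eq. (1) give

$$\mathbb E\big[\mathbf 1_{\mathcal E'}|(Xc)_i-be^{\mathbf ifs_i}|^2\big]\le(2\gamma\|r\|)^2\le(0.04|b|)^2.$$

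The vector $Xc/(b\sqrt m)$ lies in the column space of $X$. Averaging over $i$ and adding the probability that $\mathcal E'$ fails, we get

$$\mathbb E\|a(f)-\Pi a(f)\|\le0.04+0.02=0.06.$$

**Part 3: Passing from $f$ to $\xi$.** Let $\theta:=(\xi-f)h/2\in[-\pi/2,\pi/2]$. Then $|\mathbb E\langle a(\xi),a(f)\rangle|=\frac{\sin\theta}{\theta}\ge2/\pi$. Also,

$$\|\Pi a(\xi)\|\ge|\langle a(\xi),\Pi a(f)\rangle|\ge|\langle a(\xi),a(f)\rangle|-\|a(f)-\Pi a(f)\|.$$

Taking expectations gives $\sigma_w(\xi)\ge2/\pi-0.06>1/2$. ∎

### 4.2 Coarse-to-fine search

> **Algorithm 1.** FreqEst$(x,k,\eta,W,\rho)$
>
> 1. Set $\ell:=\lceil\log_2(4+W)\rceil$, $q:=\ell$, $J:=\lceil\ell/\log_2q\rceil$ and $R:=\lceil32\ln(6qBJ/\rho)\rceil$.
> 2. Set $w_j:=\Delta q^j$ for $0\le j\le J$, and $L_J:=\{0\}$.
> 3. For $j=J-1,\dots,0$:
>    - Take as candidates the points of $w_j\mathbb Z$ within $w_{j+1}$ of $L_{j+1}$.
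>    - Run $R$ fresh trials at resolution $w_j$. Estimate the score of each candidate $\xi$ by the average of $\|\Pi a(\xi)\|$ over these trials.
>    - Let $L_j$ consist of the $B$ candidates with the largest estimates, or all of them if there are fewer.
> 4. Return $L:=L_0$.

**Lemma 4.5** (Frequency estimation). *Algorithm 1 returns a set $L$ of at most $B$ integers. With probability at least $1-\rho$, every essential $f\in[-W,W]$ is within $\Delta$ of $L$. Up to a factor $\mathrm{poly}(k,\eta^{-1},\log(1/\rho))$, the algorithm uses $\ell$ samples and $\ell^2$ time.*

*Proof.* Each level has at most $3qB$ candidates, and they are fixed before its trials are drawn. By Hoeffding's inequality and a union bound, all estimates have error less than $1/8$, except with probability $6qBJe^{-R/32}\le\rho$.

Assume this holds, and let $f\in[-W,W]$ be essential. We show by downward induction that $f$ is within $w_j/2$ of $L_j$. For $j=J$, this holds because $w_J\ge\Delta2^\ell>2W$.

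For $j<J$, let $\xi$ be a point of $w_j\mathbb Z$ nearest to $f$. It is a candidate by the induction hypothesis, and its estimate exceeds $3/8$ by Lemma 4.4. Every candidate with an estimate above $3/8$ has score above $1/4$. By Lemma 4.3 there are fewer than $B$ such candidates, so $\xi\in L_j$.

The number of trials is $JR=O(\ell/\log\ell)\cdot O(\log(\ell B/\rho))=O(\ell\log(B/\rho))$. A trial takes at most $mn$ samples. It needs $O(mn^2)$ time to orthonormalize the columns of $X$, and $O(mn)$ time for each of the $O(\ell B)$ candidates. ∎

## 5 High-Accuracy Fourier Interpolation Algorithm

Section 5.1 shows that the essential frequencies suffice. Section 5.2 replaces them by known lattice frequencies, and Section 5.3 proves the main theorem.

### 5.1 Approximation by essential frequencies

**Lemma 5.1** (Essential frequencies suffice). *Let $x=x^*+g$, where $x^*\in V_{S^*}$ and $|S^*|\le k$. Let $\varepsilon\in(0,1)$ and $\eta:=\varepsilon/(2\sqrt k)$. If $S$ is the set of essential frequencies in $S^*$, then*

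$$\mathrm{dist}(x^*,V_S)\le(1+\varepsilon)\|g\|.$$

*Proof.* Add the frequencies of $S^*\setminus S$ to $S$ one at a time. The resulting orthogonalized tones form an orthonormal basis of the orthogonal complement of $V_S$ in $V_{S^*}$. No added frequency is essential, so each of these tones $\phi$ satisfies $|\langle x,\phi\rangle|\le\eta\,\mathrm{dist}(x,V_S)$. Thus $\beta:=\|P_{S^*}x-P_Sx\|$ satisfies

$$\beta\le\sqrt k\,\eta\,\|x-P_Sx\|\le\frac\varepsilon2(\|g\|+\beta),$$

where the second step uses $\|x-P_{S^*}x\|\le\|g\|$. Hence $\beta\le\varepsilon\|g\|$. Since $P_{S^*}x-x^*=P_{S^*}g$, we conclude that $\|x^*-P_Sx\|\le\|g\|+\beta\le(1+\varepsilon)\|g\|$. ∎

### 5.2 Approximation by lattice frequencies

The coefficients of a sparse signal can be arbitrarily large compared with its norm, so we cannot approximate its tones one by one. We first rewrite the signal as an integral of tones with bounded total weight.

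**Lemma 5.2** (Lattice approximation). *Let $|S|\le k$, $\delta\in(0,1)$, and let $\Delta\ge4K\sqrt k$ be an integer. Suppose every $f\in S$ is within $\Delta$ of a finite set $L\subset\mathbb R$. Put*

$$d:=9\Delta+\lceil\log_2(1/\delta)\rceil,\qquad\Lambda:=\{\xi+j/4:\ \xi\in L,\ j=0,\dots,d\}.$$

*Then $\mathrm{dist}(u,V_\Lambda)\le\delta\|u\|$ for every $u\in V_S$.*

*Proof.* **Part 1: An integral representation.** Apply Gram–Schmidt to the tones of $S$. By Lemma 3.2, the matrix of $D$ on $V_S$ in this basis is $\mathrm{diag}(f)_{f\in S}+N$, where $\|N\|\le\|N\|_F\le2K\sqrt k\le\Delta/2$.

Let $\Gamma$ be the positively oriented boundary of the union of the complex discs of radius $\Delta$ centered at the points of $S$. Its length is at most $2\pi k\Delta$. Each $\omega\in\Gamma$ is at distance exactly $\Delta$ from $S$, so $\|(\omega-D)^{-1}\|\le2/\Delta$ on $V_S$.

For $u=\sum_fv_fe_f$, let $H(\omega):=\sum_fv_f/(\omega-f)$. This is the value of $(\omega-D)^{-1}u$ at $t=0$. Lemma 3.1 therefore gives $|H(\omega)|\le2\sqrt K\|u\|/\Delta$ on $\Gamma$. By Cauchy's formula,

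$$u(t)=\frac1{2\pi\mathbf i}\oint_\Gamma H(\omega)e^{\mathbf i\omega t}\,\mathrm d\omega.$$

Applying $I-P_\Lambda$ under the integral, we get

$$\mathrm{dist}(u,V_\Lambda)\le2k\sqrt K\,\|u\|\cdot\max_{\omega\in\Gamma}\mathrm{dist}(e_\omega,V_\Lambda).\tag{2}$$

**Part 2: One tone.** Given $\omega\in\Gamma$, choose $\xi\in L$ with $|\omega-\xi|\le2\Delta$, and let $\zeta:=4(\omega-\xi)$. For $t\in[0,1]$,

$$e^{\mathbf i\omega t}=e^{\mathbf i\xi t}(1+\theta)^\zeta,\qquad\text{where }\theta:=e^{\mathbf it/4}-1\text{ satisfies }|\theta|\le1/4.$$

On the circle $|\theta|=1/2$ we have $|\log(1+\theta)|\le\ln2$, and so $|(1+\theta)^\zeta|\le2^{8\Delta}$. By Cauchy's estimate, the $j$-th Taylor coefficient of $(1+\theta)^\zeta$ has modulus at most $2^{8\Delta+j}$.

Truncating the series after degree $d$ gives an element of $V_\Lambda$ within $\sum_{j>d}2^{8\Delta-j}\le2^{-\Delta}\delta$ of $e_\omega$. Since $2k\sqrt K\le\Delta\le2^\Delta$, Eq. (2) proves the lemma. ∎

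### 5.3 $(\sqrt2+\varepsilon)$-approximate algorithm

> **Algorithm 2.** Interpolate$(x,k,W,\varepsilon,\delta,\rho)$
>
> 1. Compute $L:=$ FreqEst$(x,k,\varepsilon/(2\sqrt k),W,\rho/2)$.
> 2. Form $\Lambda$ as in Lemma 5.2, with the value of $\Delta$ used in line 1.
> 3. Return the fit $y\in V_\Lambda$ to $x$ given by Corollary 3.4, with parameters $\varepsilon$ and $\rho/2$.

**Theorem 5.3** (Fourier interpolation with $(\sqrt2+\varepsilon)$-approximation error). *Let $x=x^*+g$ on $[0,T]$, where $x^*$ has at most $k$ frequencies, all in $[-F,F]$. For $\varepsilon,\delta,\rho\in(0,1)$, we can compute a $\mathrm{poly}(k,\varepsilon^{-1},\log(1/\delta))$-Fourier-sparse signal $y$ such that, with probability at least $1-\rho$,*

$$\|y-x^*\|_T\le(\sqrt2+\varepsilon)\|g\|_T+\delta\|x^*\|_T.$$

*Up to a factor $\mathrm{poly}(k,\varepsilon^{-1},\log(1/\delta),\log(1/\rho))$, this takes $\log(FT)$ samples and $\log^2(FT)$ time.*

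*Proof.* Run Algorithm 2. The output has sparsity $|\Lambda|\le B(d+1)=\mathrm{poly}(k,\varepsilon^{-1},\log(1/\delta))$. The sample and time bounds follow from Lemma 4.5 and from Corollary 3.4, applied with $|\Lambda|$ in place of $k$. Both steps succeed with probability at least $1-\rho$, and we assume that they do.

Let $S$ be as in Lemma 5.1, and put $E:=\varepsilon\|g\|+\delta\|x^*\|$. Every $f\in S$ is within $\Delta$ of $L$, and $\Delta=1000n\ge4K\sqrt k$. So Lemma 5.1 and Lemma 5.2, applied to $u=P_Sx^*$, give

$$\mathrm{dist}(x^*,V_\Lambda)\le\|g\|+E.\tag{3}$$

Therefore

$$\begin{aligned}
\|y-x^*\|&\le\|P_\Lambda x-x^*\|+3\varepsilon\,\mathrm{dist}(x,V_\Lambda)\\
&=\big(\|P_\Lambda g\|^2+\mathrm{dist}(x^*,V_\Lambda)^2\big)^{1/2}+3\varepsilon\,\mathrm{dist}(x,V_\Lambda)\\
&\le\sqrt2\,\|g\|+E+3\varepsilon(2\|g\|+E)\\
&\le(\sqrt2+10\varepsilon)\|g\|+4\delta\|x^*\|,
\end{aligned}$$

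where the first step uses Corollary 3.4, the second is Pythagoras' theorem, the third uses Eq. (3), and the last uses $\varepsilon<1$. Running the algorithm with $\varepsilon/10$ and $\delta/4$ proves the theorem. ∎

Taking $\rho=2^{-k}$ gives Theorem 1.1.

## Appendix

## A Improving the Running Time

The second factor of $\log(FT)$ comes only from scanning all candidates at every level of Algorithm 1. A lookup table removes it. Theorem 5.3 needs the list to cover only a fixed set of at most $k$ frequencies, so the next lemma can replace Lemma 4.5. Here $\mathrm{poly}$ stands for $\mathrm{poly}(k,\eta^{-1},\log(1/\rho))$.

**Lemma A.1** (Faster frequency estimation). *With $\mathrm{poly}\cdot\ell$ samples and time, we can compute a set $L$ of at most $B$ integers with the following property. For any fixed set $S\subset[-W,W]$ of at most $k$ essential frequencies, with probability at least $1-\rho$, every $f\in S$ is within $\Delta$ of $L$.*

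*Proof.* Write the shifts of a trial as $s_i=2\pi\tau_i/w$, with $\tau_i$ uniform in $[0,1]$. For a point $\xi$ and an integer offset $\nu$,

$$\Pi a(\xi+\nu w)=M\cdot m^{-1/2}(e^{2\pi\mathbf i\nu\tau_i})_i,\qquad\text{where }M:=\Pi\,\mathrm{diag}(e^{\mathbf i\xi s_i})_i.$$

The entries of $M$ have modulus at most $1$. So $M$ can be rounded to $b=O(m^2\log m)$ bits with operator-norm error at most $1/16$.

Let $r:=\lfloor(\log_2\ell)/(2b)\rfloor$. The correctness proof of Lemma 4.5 works for every integer $q\ge2$. If $r<2000$, then $\log\ell=O(b)$, and Algorithm 1 with $q=2$ already costs $\mathrm{poly}\cdot\ell$. Otherwise take $q:=\lceil e^{r/256}\rceil$, so that $J=O(b\ell/\log\ell)$.

**Tables.** A *batch* consists of $r$ trials whose $\tau_i$ are drawn once and reused at all levels. The $t_l$ are drawn afresh at each level. For each batch, tabulate the map that sends $r$ rounded matrices to the $B$ offsets $|\nu|\le q$ with the largest estimated scores (all offsets, if there are fewer). The table has $2^{br}\le\sqrt\ell$ entries and takes $\mathrm{poly}\cdot qr\sqrt\ell\le\mathrm{poly}\cdot\ell$ time to build. We use $G:=\lceil512\ln(2kJ/\rho)/r\rceil\le\mathrm{poly}$ independent batches.

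**Search.** At level $j$, perform one lookup for each batch and each $\xi\in L_{j+1}$. The returned points $\xi+\nu w_j$ are the candidates, and there are at most $GB^2$ of them. Select $L_j$ from them as before, using $\lceil32\ln(4GB^2J/\rho)\rceil$ entirely fresh trials. Each level costs $\mathrm{poly}\cdot\log\ell$, so the total cost is $\mathrm{poly}\cdot\ell$.

**Correctness.** Fix $f\in S$ and, for each $j$, a point $\xi_j\in w_j\mathbb Z$ nearest to $f$. These points are not random. At level $j$, consider the lookup that one batch would make at $\xi_{j+1}$. By Hoeffding's inequality, all its estimates have error less than $1/16+1/16$, except with probability $6qe^{-r/128}\le e^{-r/512}$. When they do, Lemmas 4.3 and 4.4 show that the lookup returns $\xi_j$.

Hence, except with probability $kJe^{-Gr/512}\le\rho/2$, some batch succeeds for every $f\in S$ and every $j$. The fresh estimates all have error less than $1/8$, except with probability $\rho/2$. The induction of Lemma 4.5 now gives $\xi_j\in L_j$ for all $j$. ∎

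## B Improving the Approximation Ratio

After one run, the remaining error is comparable to the target error. We can then correct it using ordinary Fourier series. The concentration of Fourier series of sparse signals is also used in [CCSW26b].

**Theorem B.1** (Ratio $1+\varepsilon$). *Theorem 5.3 holds with $1+\varepsilon$ in place of $\sqrt2+\varepsilon$.*

*Proof.* Give each of the three randomized steps below failure probability $\rho/3$. Theorem 5.3 yields $y_0$ such that $u:=x^*-y_0$ satisfies $\|u\|\le2\|g\|+\delta\|x^*\|$. With the parameters of that run, $u\in V_S$ for a set $S\subset[-W',W']$, where $|S|\le k':=k+B(d+1)$ and $W':=2w_J+d$. Note that $\log W'=O(\ell+\log d)$.

Let $K':=K(k')$. Let $\phi$ be a Gram–Schmidt basis vector of $V_S$, and let $f$ be its frequency. Integration by parts and Lemmas 3.1 and 3.2 give, for real $\xi$,

$$|\xi-f|\cdot|\langle\phi,e_\xi\rangle|\le\|D\phi-f\phi\|+|\phi(0)|+|\phi(1)|\le4K'.$$

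The tones $e_\xi$ with $\xi\in2\pi\mathbb Z$ form an orthonormal basis of $L^2[0,1]$. Let $Q$ consist of those $\xi$ within $M:=64k'K'^2/\varepsilon^2$ of $S$, so that $|Q|\le k'M$. Summing the squared coefficients outside $Q$ gives $\mathrm{dist}(\phi,V_Q)^2\le64K'^2/M=\varepsilon^2/k'$. By Cauchy–Schwarz, $\mathrm{dist}(u,V_Q)\le\varepsilon\|u\|$.

Run Algorithm 1 on $z:=x-y_0=u+g$ with sparsity $1$, threshold $\eta':=\varepsilon/\sqrt{k'M}$ and band-limit $W'+M$. For sparsity $1$, a frequency $\xi$ is essential exactly when $|\langle z,e_\xi\rangle|>\eta'\|z\|$. Let $\Lambda'$ consist of the points of $2\pi\mathbb Z$ within that run's $\Delta$ of its output. Then $\|P_{Q\setminus\Lambda'}z\|\le\varepsilon\|z\|$, and so

$$\|P_{\Lambda'}z-u\|\le\|P_{Q\cup\Lambda'}z-u\|+\varepsilon\|z\|\le\|g\|+\varepsilon\|u\|+\varepsilon\|z\|.$$

Corollary 3.4 gives $y_1\in V_{\Lambda'}$ within $3\varepsilon\|z\|$ of $P_{\Lambda'}z$. Since $\|z\|\le\|u\|+\|g\|$,

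$$\|y_0+y_1-x^*\|\le(1+14\varepsilon)\|g\|+5\delta\|x^*\|.$$

The quantities $k'$, $M$, $1/\eta'$ and $|\Lambda'|$ are all $\mathrm{poly}(k,\varepsilon^{-1},\log(1/\delta))$. Rescaling $\varepsilon$ and $\delta$ finishes the proof. ∎
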